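\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amssymb}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}

\begin{document}
\title[Toric selfdual Einstein metrics]
{Toric selfdual Einstein metrics from the structure equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Calderbank and Pedersen showed that selfdual Einstein metrics of nonzero scalar
curvature with two commuting Killing fields correspond locally to
eigenfunctions of the hyperbolic Laplacian. We give a short proof of both
directions of their theorem by writing the curvature equations of the bundle of
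antiselfdual $2$-forms in a frame adapted to the orbits. No twistor theory,
Einstein--Weyl geometry, Toda equation or hyperk\"ahler geometry is used. The
proof also covers the points at which the map to the hyperbolic plane branches,
and we show by an example that such points cannot be avoided.
\end{abstract}
\maketitle

\section{Introduction}

The purpose of this paper is to give an elementary proof of the classification,
due to Calderbank and Pedersen~\cite[Theorem 1.1]{CP}, of selfdual Einstein
$4$-manifolds with two commuting Killing fields. To a function $F(\rho,\eta)$ on
an open subset of the half-plane $\rho>0$ we associate the tensor
\begin{equation}\label{metric}\begin{split}
g_F&=\frac{F^2-4\rho^2(F_\rho^2+F_\eta^2)}{4F^2}\;
\frac{d\rho^2+d\eta^2}{\rho^2}\\
&\qquad+\frac{\bigl((F-2\rho F_\rho)\alpha-2\rho F_\eta\beta\bigr)^2+
\bigl(-2\rho F_\eta\alpha+(F+2\rho F_\rho)\beta\bigr)^2}
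{F^2\bigl(F^2-4\rho^2(F_\rho^2+F_\eta^2)\bigr)},
\end{split}\end{equation}
in which $\alpha=\sqrt\rho\,d\phi$ and $\beta=(d\psi+\eta\,d\phi)/\sqrt\rho$.
The relevant functions $F$ are the solutions of
\begin{equation}\label{eigen}
F_{\rho\rho}+F_{\eta\eta}=\frac{3F}{4\rho^2}.
\end{equation}

\begin{thm}[Calderbank--Pedersen]\label{main}\leavevmode
\begin{enumerate}
\item If $F$ solves~\eqref{eigen}, then $g_F$ is a selfdual Einstein metric of
scalar curvature $12$ where $F^2>4\rho^2(F_\rho^2+F_\eta^2)$, and $-g_F$ is a
selfdual Einstein metric of scalar curvature $-12$ where
$0<F^2<4\rho^2(F_\rho^2+F_\eta^2)$.
\item Let $g$ be a selfdual Einstein metric of nonzero scalar curvature with two
commuting, pointwise linearly independent, Killing fields. Then near every
point, $g$ is a constant multiple of $g_F$ for some solution $F$
of~\eqref{eigen}. Here $(\rho,\eta,\phi,\psi)$ are local coordinates, except
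that in negative scalar curvature $\eta+i\rho$ may branch along isolated orbits.
\end{enumerate}
\end{thm}

Branching means that there are coordinates $(w,\phi,\psi)\in\C\times\R^2$ in
which $\eta+i\rho=\mathrm{const}+w^n$ with $n\geq2$, and $F$ is a smooth
function of $w$. Formulae~\eqref{metric} and~\eqref{eigen} then apply for
$w\neq0$, and they extend across $w=0$ as~\eqref{metricw} and~\eqref{eigenw}
below. Branched covers appear in the examples of~\cite{CP}, but not in the
statement of the theorem there. That statement has to be read as allowing them:
Proposition~\ref{branch} shows that it is otherwise false, even if one is free
to change the Killing fields.

Several proofs are known. The original one combines Joyce's classification of
surface-orthogonal selfdual spaces~\cite{Joyce}, the Jones--Tod
correspondence~\cite{JT}, Ward's Einstein--Weyl spaces~\cite{Ward}, and the
reduction, by Przanowski and Tod~\cite{Prz,Tod1}, of selfdual Einstein metrics
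with one Killing field to the $\mathrm{SU}(\infty)$ Toda equation.
Fine~\cite{Fine1} classifies invariant contact structures on the twistor space.
Iona\c s~\cite{Ionas} reduces the generalized Gibbons--Hawking equations on the
$8$-dimensional Swann bundle; see also~\cite{dWS} for a field-theoretic
derivation. The shortest route we know of is Tod's~\cite{Tod3}, which is
summarized in~\cite[\S2]{ALR}. One constructs an integrable complex structure
from the first Killing field, derives the Toda equation as in~\cite{Tod2},
normalizes the second Killing field, and linearizes the Toda equation by Ward's
exchange of dependent and independent variables. The function $F$ is then
obtained from a derivative of an axisymmetric harmonic function.

The proof given here needs none of these steps. It uses only Cartan's structure
equations, the decomposition of the curvature tensor, the Frobenius theorem and
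isothermal coordinates. Its idea is to take as the unknown the connection on
antiselfdual $2$-forms, rather than the metric. In a frame adapted to the
orbits, this connection consists of a real $1$-form $a$ on the orbit space and a
complex $1$-form $b$ along the orbits. The coefficients of $b$ \emph{are} the
functions in the theorem:
\[
b=\frac{d\psi+(\eta+i\rho)\,d\phi}{\sqrt\rho\,F}.
\]
There are two curvature equations. One makes $\eta+i\rho$ holomorphic, and the
other gives~\eqref{eigen}.

Two ingredients are borrowed. The formulation of the selfdual Einstein condition
in terms of this connection goes back to Pleba\'nski and to Capovilla, Jacobson
and Dell~\cite{CJD} (see~\cite{Fine2}), and it is also used in~\cite{Tod2}.
Moreover, the adapted frame and its connection form are computed
from~\eqref{metric} in~\cite[\S8]{CP}, where they serve to check part (i). What
we add is that the shape of this connection form can be derived directly, in a
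few lines, so that one calculation proves both parts.

We recall the structure equations in section~\ref{se} and put them in normal
form in section~\ref{nf}. In section~\ref{he} we solve them and prove
Theorem~\ref{main}. Section~\ref{bp}, on which the proof does not depend,
contains the example of a branch point.

\section{The structure equations}\label{se}

We work locally with smooth Riemannian metrics, and \emph{selfdual} means
$W^-=0$. For a complex $1$-form $\theta$ we write
\[
|\theta|^2=(\Real\theta)^2+(\Imag\theta)^2,\qquad
[\theta]=\Real\theta\wedge\Imag\theta=\tfrac i2\,\theta\wedge\bar\theta,
\]
so that $[p\theta+q\bar\theta]=(|p|^2-|q|^2)[\theta]$ for complex functions
$p,q$. Throughout, $s=\pm1$. The following criterion is standard, and we include
the proof to fix the signs.

\begin{prop}\label{structure}
Let $g=|\sigma|^2+|\tau|^2$ be a metric on a $4$-manifold, oriented by
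$-[\sigma]\wedge[\tau]$. Then $g$ is selfdual Einstein with scalar curvature
$12s$ if and only if there are a real $1$-form $a$ and a complex $1$-form $b$
such that
\begin{align}
da+[b]&=-s\bigl([\sigma]+[\tau]\bigr),\label{A}\\
db+ia\wedge b&=-s\,\sigma\wedge\tau.\label{B}
\end{align}
In this case $a$ and $b$ are uniquely determined by $\sigma$ and $\tau$.
\end{prop}

\begin{proof}
Write $\sigma=e^0+ie^1$ and $\tau=e^2+ie^3$. The forms defined by
$\Theta_1=[\sigma]+[\tau]$ and $\Theta_2+i\Theta_3=\sigma\wedge\tau$ are a frame
for $\Lambda^2_-$. Let $\nabla e^j=-\sum_k\omega_{jk}\otimes e^k$ be the
Levi-Civita connection and put $a_1=-\omega_{01}-\omega_{23}$. Here and below,
cyclic permutations of $1,2,3$ are understood. Cartan's equations give
\begin{equation}\label{LC}
\nabla\Theta_1=a_3\otimes\Theta_2-a_2\otimes\Theta_3,\qquad
da_1+a_2\wedge a_3=-\cR(\Theta_1),
\end{equation}
where $\cR$ is the curvature operator. The restriction of $\cR$ to $\Lambda^2_-$
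has $\Lambda^2_-$ component $W^-+\mathrm{scal}/12$, and its $\Lambda^2_+$
component is the tracefree Ricci tensor~\cite[1.128]{Besse}. So $g$ is selfdual
Einstein with scalar curvature $12s$ if and only if
\begin{equation}\label{real}
da_1+a_2\wedge a_3=-s\,\Theta_1.
\end{equation}
This system is~\eqref{A}--\eqref{B} for $a=a_1$ and $b=a_2+ia_3$.

It remains to show that any triple of $1$-forms solving~\eqref{real} is the
Levi-Civita triple. Differentiating~\eqref{real} gives
$d\Theta_1=a_3\wedge\Theta_2-a_2\wedge\Theta_3$, which the Levi-Civita triple
also satisfies, by~\eqref{LC}. The difference $(c_1,c_2,c_3)$ of the two triples
therefore obeys $J_kc_j=J_jc_k$, where the operators
$J_kc=*(c\wedge\Theta_k)$ anticommute and have square $-1$. Applying $J_jJ_k$
gives $J_jc_j=-J_kc_k$ for all $j\neq k$. Three forms which are pairwise
opposite are zero, so $c_j=0$.
\end{proof}

\section{A frame adapted to the orbits}\label{nf}

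We now bring in the Killing fields. A function or form is called \emph{basic} if
it is pulled back from the local space of orbits. In the coordinates below, this
space is the $w$-plane.

\begin{prop}\label{normal}
Let $g$ be selfdual Einstein with scalar curvature $12s$, and let $K,\tilde K$
be commuting Killing fields which are linearly independent at $x$. Then near $x$
there are coordinates $(w,\phi,\psi)\in\C\times\R^2$ with $K=\partial_\psi$ and
$\tilde K=\pm\partial_\phi$, and a solution of~\eqref{A}--\eqref{B} with
$g=|\sigma|^2+|\tau|^2$, such that
\begin{equation}\label{form}
b=\frac{d\psi+\zeta\,d\phi}{\sqrt\rho\,F},\qquad \sigma=\lambda\,dw,\qquad
\tau=\frac s\lambda\,(p\,b+q\,\bar b).
\end{equation}
Here the $1$-form $a$, the complex functions $p$, $q$, $\zeta=\eta+i\rho$ and
the real functions $F$, $\lambda$ are all basic, with $\rho>0$, $\lambda>0$ and
$F\neq0$.
\end{prop}

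\begin{proof}
Write the quotient metric on the space of orbits as $\lambda^2|dw|^2$ in an
isothermal coordinate $w$, and put $\sigma=\lambda\,dw$. Obtain $\Real\tau$ and
$\Imag\tau$ by orthonormalizing $g(K,\cdot)$ and $g(\tilde K,\cdot)$. Then
$g=|\sigma|^2+|\tau|^2$, and after replacing $w$ by $\bar w$ if necessary, the
orientation is that of Proposition~\ref{structure}. The forms $\sigma,\tau$ are
invariant under $K$ and $\tilde K$, so by uniqueness the same is true of $a,b$.

First pull the equations back to an orbit. There $\sigma$ vanishes. So do $da$
and $db$, because invariant $1$-forms take constant values along the orbit on
the commuting frame $K,\tilde K$. We are left with
\[
[b]=-s[\tau]\neq0,\qquad a\wedge b=0\qquad\text{on each orbit.}
\]
Thus $\Real b,\Imag b$ form a coframe on the orbit. The real form $a$ has zero
wedge product with both, so it vanishes on the orbit. Being invariant, $a$ is
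basic.

Next contract~\eqref{A} with a vector $X$ tangent to an orbit. Since $da$ and
$[\sigma]$ are basic, we get $\iota_X[b]=-s\,\iota_X[\tau]$. As $X$ varies, the
left side sweeps out the span of $\Real b,\Imag b$, and the right side that of
$\Real\tau,\Imag\tau$. Hence $\tau$ is a combination of $b$ and $\bar b$, with
basic coefficients, and $\ker b=\ker\tau$ is the distribution orthogonal to the
orbits.

By~\eqref{B}, $db$ vanishes on this distribution, which is therefore integrable.
Flowing the leaf through $x$ along $K$ and $\tilde K$ produces coordinates
$\psi$ and $\phi$ which are constant on the leaves. Hence
$b=b(K)(d\psi+\zeta\,d\phi)$, where $b(K)$ and $\zeta$ are basic. Since
$[b]\neq0$, we have $b(K)\neq0$ and $\rho=\Imag\zeta\neq0$, and we choose the
sign of $\phi$ so that $\rho>0$. Finally, for any basic real function $t$, the
substitution $(\tau,a,b)\mapsto(e^{it}\tau,\,a-dt,\,e^{it}b)$ preserves $g$,
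\eqref{A} and~\eqref{B}. We use it to make $b(K)$ real, and define $F$ by
$b(K)=1/(\sqrt\rho\,F)$.
\end{proof}

\section{The hyperbolic eigenfunction}\label{he}

Both parts of the theorem come from substituting the normal form into the
structure equations.

\begin{prop}\label{solve}
Let $a,p,q,\zeta,F,\lambda$ be any basic data of the kind listed in
Proposition~\textup{\ref{normal}}, and define $b,\sigma,\tau$ by~\eqref{form}.
Then~\eqref{A} and~\eqref{B} hold if and only if $\zeta$ is a holomorphic
function of $w$ and
\begin{gather}
p=\frac{2F_w}F,\qquad q=\frac{\rho_w}\rho,\qquad
a=-\Imag\bigl((p+q)\,dw\bigr),\label{pq}\\
s\lambda^2=|q|^2-|p|^2,\label{lambda}\\
4F_{w\bar w}=3|q|^2F.\label{eigenw}
\end{gather}
\end{prop}

\begin{proof}
Put $G=\sqrt\rho\,F$. Since $d\phi/G=(b-\bar b)/(2i\rho)$, we have
\[
db+ia\wedge b+s\,\sigma\wedge\tau=
\Bigl(ia-\frac{dG}G+\frac{d\zeta}{2i\rho}+p\,dw\Bigr)\wedge b
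+\Bigl(q\,dw-\frac{d\zeta}{2i\rho}\Bigr)\wedge\bar b.
\]
The forms in parentheses are basic and $dw,d\bar w,b,\bar b$ is a coframe.
So~\eqref{B} is equivalent to
\begin{equation}\label{first}
d\zeta=2i\rho\,q\,dw,\qquad \frac{dG}G-ia=(p+q)\,dw.
\end{equation}
The first equation says that $\zeta$ is holomorphic and $q=\rho_w/\rho$. The
real part of the second says that $p+q=2G_w/G$, that is, $p=2F_w/F$. Its
imaginary part is the formula for $a$.

Assume these conditions. The form $[b]+s[\tau]$ is a multiple of $[b]$, while
$da+s[\sigma]$ is a multiple of $[dw]$, so~\eqref{A} holds if and only if both
vanish. Now
\[
[b]+s[\tau]=\bigl(1+s\lambda^{-2}(|p|^2-|q|^2)\bigr)[b],
\]
whose vanishing is~\eqref{lambda}. Differentiating the second equation
in~\eqref{first}, and using $\rho_{w\bar w}=0$, we find
\[
da=-2(p+q)_{\bar w}\,[dw]
=\Bigl(-\frac{4F_{w\bar w}}F+|p|^2+2|q|^2\Bigr)[dw].
\]
Given~\eqref{lambda}, we have $s[\sigma]=(|q|^2-|p|^2)[dw]$. The terms in
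$|p|^2$ cancel, and $da+s[\sigma]=0$ becomes the linear equation~\eqref{eigenw}.
\end{proof}

When these conditions hold, $|p|\neq|q|$ by~\eqref{lambda}. Hence
$g=|\sigma|^2+|\tau|^2$ is positive definite, and
\begin{equation}\label{metricw}
s\,g=\bigl(|q|^2-|p|^2\bigr)|dw|^2+\frac{|p\,b+q\,\bar b|^2}{|q|^2-|p|^2}.
\end{equation}
Equations~\eqref{eigenw} and~\eqref{metricw} keep their form under holomorphic
changes of $w$, so wherever $d\zeta\neq0$ we may take $w=\zeta$. Then
\[
p=\frac{F_\eta-iF_\rho}F,\qquad q=-\frac i{2\rho},\qquad
b=\frac{\beta+i\alpha}F,
\]
and consequently
\begin{align*}
4\rho^2F^2\bigl(|q|^2-|p|^2\bigr)&=F^2-4\rho^2(F_\rho^2+F_\eta^2),\\
-2\rho F^2(p\,b+q\,\bar b)&=(F-2\rho F_\rho)\alpha-2\rho F_\eta\beta
+i\bigl(-2\rho F_\eta\alpha+(F+2\rho F_\rho)\beta\bigr).
\end{align*}
Thus \emph{for $w=\zeta$, equation~\eqref{eigenw} is~\eqref{eigen}, and
equation~\eqref{metricw} reads $s\,g=g_F$.}

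\begin{proof}[Proof of Theorem~\textup{\ref{main}}]
(i) On either open set $F\neq0$. Take $w=\zeta=\eta+i\rho$, let $s$ be the sign
of $F^2-4\rho^2(F_\rho^2+F_\eta^2)$, and define $p,q,a,\lambda$ by~\eqref{pq}
and~\eqref{lambda}. By Proposition~\ref{solve} the structure equations hold. By
Proposition~\ref{structure}, $s\,g_F$ is selfdual Einstein with scalar curvature
$12s$.

(ii) Rescale $g$ to have scalar curvature $12s$, and apply
Propositions~\ref{normal} and~\ref{solve} on a connected neighbourhood of the
given point $x$. If $d\zeta\neq0$ at $x$, we take $w=\zeta$ and obtain
$g=s\,g_F$ with $F$ solving~\eqref{eigen}. This is always the case when $s=1$,
because~\eqref{lambda} then forces $q\neq0$.

Otherwise $s=-1$. If the holomorphic function $\zeta$ is not constant, we can
choose $w$ so that $\zeta=\zeta(x)+w^n$ with $n\geq2$. Then $d\zeta\neq0$ off
the orbit $w=0$, and we have the branched case of the theorem.

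If $\zeta$ is constant, then $q=0$. So $F$ is harmonic by~\eqref{eigenw}, and
$dF\neq0$ by~\eqref{lambda}. Choosing $w$ with $\Real w=F$
turns~\eqref{metricw} into
\[
g=\frac{|dw|^2+\rho^{-1}|d\psi+\zeta\,d\phi|^2}{(\Real w)^2},
\]
the half-space metric of hyperbolic $4$-space. On the other hand, the solution
$F=\eta/\sqrt\rho$ of~\eqref{eigen} gives
$-g_F=(d\eta^2+d\psi^2+d\rho^2+\rho^2d\phi^2)/\eta^2$, which is the same metric
in cylindrical coordinates. Hyperbolic space is homogeneous, so it has this form
near each of its points.
\end{proof}

Except in the last case, $\partial_\phi$ and $\partial_\psi$ are the given
Killing fields, up to sign. Note also that on a connected manifold, Killing
fields $K,\tilde K$ which are merely independent over $\R$ are pointwise
independent on a dense open set, to which the theorem applies. Indeed, a nonzero
Killing field cannot vanish on an open set, and if $\tilde K=fK$ on an open set
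where $K\neq0$, then the Killing equation forces $df=0$.

\section{Branch points}\label{bp}

To see that branching cannot be removed by other choices, we describe $\zeta$
invariantly. Let $\V$ be the real span of $\partial_\phi$ and $\partial_\psi$.
The form $\Theta_1$ is twice the antiselfdual part of the area form $[\tau]$ of
the orbits. For $X=u\,\partial_\psi+v\,\partial_\phi$ in $\V$,
equation~\eqref{LC} gives
\[
|\nabla_X\Theta_1|^2=2|b(X)|^2=\frac{2\,|u+\zeta v|^2}{\rho F^2}.
\]
Each point of the $4$-manifold thus determines a conformal structure on $\V$.
Such conformal structures form a hyperbolic plane, and $\zeta$ is the resulting
map to this plane, written in a half-plane coordinate; compare the Gram matrix
of momentum maps in~\cite[\S8]{CP}. In particular, the zeros of $d\zeta$ depend
only on $\V$, the orientation and the homothety class of $g$.

\begin{prop}\label{branch}
There is a selfdual Einstein metric $g$ of negative scalar curvature, with two
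commuting and pointwise independent Killing fields, and a point $x$ with the
following property. There are no coordinates $(\rho,\eta,\phi,\psi)$ about $x$
in which $g$ is a constant multiple of $g_F$ for a solution $F$
of~\eqref{eigen}.
\end{prop}

\begin{proof}
Take $\zeta=i(1+w^4)$, so that $q=2w^3/\rho$. By the Cauchy--Kovalevskaya
theorem, \eqref{eigenw} has a real analytic solution $F$ near $w=0$ with the
same Cauchy data on the real axis as $1+\Real w$. Since $|q|^2=O(|w|^6)$, we
have $F=1+\Real w+O(|w|^8)$. Then $|p|>|q|$ for small $w$, so
Propositions~\ref{solve} and~\ref{structure} yield a selfdual Einstein metric
$g$ with $s=-1$. Let $x$ be a point of the orbit $S=\{w=0\}$. With
$z=\psi+i\phi$, formula~\eqref{metricw} gives
\[
F^2g=|dw|^2+|dz|^2+2w^3\,d\bar z^2+2\bar w^3\,dz^2+O(|w|^4),
\]
where the remainder is real analytic and independent of $z$.

The curvature tensor $R$ of $F^2g$ therefore vanishes on $S$, while, up to the
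sign convention,
\[
R(\partial_w,\partial_{\bar z},\partial_w,\partial_{\bar z})
=\tfrac12\,\partial_w^2(2w^3)+O(|w|^2)=6w+O(|w|^2).
\]
The complex bilinear inner products among $\partial_w$ and $\partial_{\bar z}$
are $O(|w|^3)$, so the corresponding component of the Weyl tensor has the same
expansion. Hence near $x$ the Weyl tensor of $g$ vanishes exactly on $S$. It
follows that $g$ is selfdual for only one orientation, and that every Killing
field defined near $x$ is tangent to $S$.

The surface $S$ is totally geodesic for $F^2g$, and the gradient of $F$ is
nonzero and normal to $S$. So $S$ has nonzero mean curvature vector with respect
to $g$. The flow of a Killing field vanishing on $S$ fixes this vector, $T_xS$
and the orientation, hence all of $T_xM$, and so the field is zero. Thus
restriction to $S$ embeds the Lie algebra of germs of Killing fields at $x$ into
that of the Euclidean plane $(S,|dz|^2)$. The only $2$-dimensional abelian
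subalgebra of the latter consists of the translations. Therefore any two
independent commuting Killing fields near $x$ span $\V$.

If $(\rho',\eta',\phi',\psi')$ were coordinates as in the statement, then
$\partial_{\phi'}$ and $\partial_{\psi'}$ would span $\V$. By the invariant
description above, $d(\eta'+i\rho')$ and $d\zeta$ would have the same zeros.
This is impossible, since $d\zeta$ vanishes at $x$.
\end{proof}

\end{document}
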